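\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cl}{\operatorname{cl}}

\begin{document}

\title{A non-abelian torsion-free locally graded group\\ all of whose subgroups are $T$-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A group is called a \emph{$\overline T$-group} if normality is transitive in each of its subgroups. It is \emph{locally graded} if each of its non-trivial finitely generated subgroups has a proper subgroup of finite index.

De Giovanni asked whether a non-periodic locally graded $\overline T$-group must be abelian (Kourovka Notebook, Problem 14.36). We show that it need not be. We construct a two-generator non-abelian locally indicable $\overline T$-group in which every non-abelian subgroup has simple derived subgroup.
\end{abstract}

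\section{Introduction}

In this paper $F$ is the free group with basis $a,b$, $L'$ is the derived subgroup of a group $L$, and $[x,y]=x^{-1}y^{-1}xy$. Hyperbolic means hyperbolic in the sense of Gromov.

{\bf Definition 1.1.} A group is a \emph{$T$-group} if all its subnormal subgroups are normal, and a \emph{$\overline T$-group} if all its subgroups are $T$-groups. A group is \emph{locally graded} (respectively \emph{locally indicable}) if each of its non-trivial finitely generated subgroups maps onto a non-trivial finite group (respectively onto $\Z$).

{\bf Remark 1.2.} (i) A locally indicable group is torsion-free and locally graded.

(ii) Olshanskii's torsion-free simple groups with cyclic proper subgroups (see \cite{Ol}) are non-abelian $\overline T$-groups. They are not locally graded.

Finite soluble $T$-groups were described by Gasch\"utz \cite{Ga}, and infinite ones were studied by Robinson \cite{Ro}. It follows from their work that finite $\overline T$-groups are metabelian, that a finitely generated soluble $T$-group is finite or abelian, and that a non-periodic soluble $\overline T$-group is abelian. The last statement is known to extend to locally (radical-by-finite) groups; see, for example, \cite{DD}. This led to the following question.

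{\bf Question 1.3} (de Giovanni \cite[Problem 14.36]{Ko}). {\sl Is every non-periodic locally graded $\overline T$-group abelian?}

Our main result gives a negative answer.

{\bf Theorem A.} {\sl There is a two-generator non-abelian locally indicable group $\Gamma$ such that, for every non-abelian subgroup $L$ of $\Gamma$:}

(i) {\sl $L'$ is a non-abelian simple group;}

(ii) {\sl every non-trivial subnormal subgroup of $L$ contains $L'$.}

Subgroups containing $L'$ are normal in $L$, so we obtain the following.

{\bf Corollary 1.4.} {\sl There is a two-generator torsion-free locally graded $\overline T$-group which is not abelian.}

{\bf Corollary 1.5.} {\sl There is an infinite simple locally indicable $\overline T$-group, namely $\Gamma'$.}

{\bf Corollary 1.6.} {\sl There is a non-abelian locally indicable group without non-abelian free subgroups in which all finite sections and all soluble sections are abelian.}

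The group $\Gamma$ is a direct limit of the groups provided by the next theorem.

{\bf Theorem B.} {\sl There is a class $\mathfrak X$ of locally indicable hyperbolic groups which contains $F$ and has the following property. Let $G\in\mathfrak X$, let $x,y,z\in G$ with $z\ne1$, and let $\Omega\subseteq G$ be finite. Then some epimorphism $G\to\overline G\in\mathfrak X$ is injective on $\Omega$ and carries $[x,y]$ into the normal closure of $\bar z$ in $\langle\bar x,\bar y,\bar z\rangle$.}

The proof uses Olshanskii's small cancellation theory over hyperbolic groups \cite{Ol}. The difficulty is to preserve local indicability. The Brodski\u\i--Howie theorem does this for one-relator products (see \cite{Ho}), but we must impose arbitrarily many relators on two generators. Other orderable small cancellation groups are constructed in \cite{St}.

As in Howie's method \cite{Ho}, we work with towers of infinite cyclic covers. A cover which unfolds one of our relators stretches it along a long line. Later covers leave the middle of this line alone. At its ends sit generic words, each of which is homologically trivial, or can be removed, or comes with many new homomorphisms to $\Z$. The counting of generic words follows Arzhantseva and Olshanskii \cite{AO}, and the idea of completing relators that are almost present in a graph comes from McCammond and Wise \cite{MW}.

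In Section 4 we consider permutability, and we show that every torsion-free counterexample to Question 1.3 must be locally indicable.

\section{Some preliminary results}

From now on $G$ is a torsion-free hyperbolic quotient of $F$. We freely use the stability of quasi-geodesics. We also use the fact that neighbourhoods of distinct cosets of a malnormal quasiconvex subgroup have intersections of bounded diameter.

{\bf Lemma 2.1.} {\sl Let $A\le G$ be non-cyclic and let $x,y,x^{-1}y\notin A$. Then some $x_1\in xA$, $x_2\in yA$, $x_3\in A$ freely generate a malnormal quasiconvex subgroup of $G$.}

{\bf Proof.} By Kapovich \cite{Ka}, $A$ contains a free subgroup $B$ of rank two which is malnormal and quasiconvex in $G$. Take words $e_1,e_2,e_3\in B$ of the same large length $n$ which are not proper powers and satisfy $C'(1/100)$. Put $x_1=xe_1$, $x_2=ye_2$, $x_3=e_3$.

A reduced word in the $x_i$ consists of long $B$-segments, each containing most of some $e_i^{\pm1}$. They are separated by the elements $x^{\pm1},y^{\pm1},(x^{-1}y)^{\pm1}$, none of which lies in $B$. Hence these words are quasi-geodesic with constants independent of $n$, and $H=\langle x_1,x_2,x_3\rangle$ is free and quasiconvex.

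If $H\cap H^g\ne1$, two such paths, lying in $H$ and in $g^{-1}H$, fellow-travel forever. Then two of their segments lie in one coset of $B$ and share a subword of length $n/4$. By $C'(1/100)$ two occurrences of some $e_i$ coincide, so $g\in H$. The lemma is proved.

In a diagram over $G/\langle\!\langle r\rangle\!\rangle$, an \emph{$\varepsilon$-contiguity subdiagram} of an $r$-face to a boundary section is a subdiagram without $r$-faces bounded by an arc of the face, a subpath of the section and two paths of length at most $\varepsilon$.

{\bf Lemma 2.2} (See Olshanskii \cite[\S\S 6--8]{Ol} and \cite[Lemmas 6.2, 6.3]{Mi}). {\sl Let $H\le G$ be free, malnormal and quasiconvex, and include its basis among the generators of $G$. Fix $\lambda$, $c$ and a finite set $\Omega\subseteq G$. For every sufficiently small $\mu>0$ there are $\varepsilon,\mu'>0$ with the following property. Let $r\in H$ be a sufficiently long cyclically reduced word such that no word of length at least $\mu'|r|$ occurs at two different positions of the cyclic words $r^{\pm1}$. Then:}

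(i) {\sl $\overline G=G/\langle\!\langle r\rangle\!\rangle$ is torsion-free hyperbolic, and $\Omega$ embeds in it.}

(ii) {\sl Let a reduced circular or annular diagram over $\overline G$ have an $r$-face, and let each contour consist of at most two $(\lambda,c)$-quasi-geodesic sections. Then some $r$-face has disjoint $\varepsilon$-contiguity subdiagrams, at most one to each section, whose arcs have total length greater than $(1-23\mu)|r|$.}

The cited results assume the condition $C_1(\varepsilon,\mu,\lambda,c,\rho)$ of \cite{Ol}. It holds here because two long $H$-paths with $\varepsilon$-close ends lie in one coset of $H$ and overlap, apart from bounded end portions.

{\bf Towers.} All graphs are labelled by $a,b$ and are folded, that is, immersed in the rose with two petals. We write $|P|$ for the number of vertices of $P$. For a connected graph $Y$ with a base vertex, $S(Y)$ is the image of $\pi_1Y$ in $G$, and $\Sigma(Y)$ is the Schreier graph of $S(Y)$. Its vertices are called \emph{cosets}. A word or a subgroup is \emph{closed} at a coset if it fixes that coset.

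We call $Y$ \emph{$D$-undistorted} if every path in $Y$ whose label has length $n$ in $G$ can be replaced by a path in $Y$ of length at most $Dn$ with the same ends and the same label in $G$. Then $Y$ embeds in $\Sigma(Y)$, and its preimage in the Cayley graph is uniformly quasi-isometrically embedded. In particular, the closed paths of $Y$ that are trivial in $G$ are generated by those of bounded length.

A \emph{class} on $Y$ is a homomorphism $\chi:S(Y)\to\Z$. We evaluate it on closed paths. It defines a connected cover $\widehat Y$ of $Y$ with $S(\widehat Y)=\ker\chi$. A \emph{tower} is a sequence $Y_0,\dots,Y_k=Y$ of finite connected graphs, where $Y_0$ is the rose and $Y_{i+1}$ is a subgraph of the cover $\widehat Y_i$ defined by a class $\chi_i$. We allow $\chi_i=0$, in which case $Y_{i+1}\subseteq Y_i$.

An \emph{arc} is a path in $Y$ whose inner vertices have degree two. A \emph{tube of time $\tau$ with constant $D$} is a connected subgraph $T\subseteq Y$ such that:
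\begin{itemize}
\item the image of $T$ in $Y_\tau$ has at most $D$ vertices;
\item on the closed paths of this image, $\chi_\tau=n\sigma$, where $n\ne0$ and $\sigma$ is an integer cochain with $|\sigma|\le D$;
\item a primitive $\eta:T\to\Z$ of the pullback of $\sigma$ is a $(D,D)$-quasi-isometric embedding;
\item $T$ is attached to the rest of $Y$ only where $\eta$ is within $D$ of an extreme value.
\end{itemize}
Arcs and tubes are called \emph{corridors}. A corridor can be cut at any place by a \emph{cross-section}, a connected subgraph of size bounded in terms of $D$.

The function $\eta$ factors through $\widehat Y_\tau$, so the map $T\to\widehat Y_\tau$ has bounded fibres. A tube of a later time has bounded image in $\widehat Y_\tau$. Hence
\begin{equation}\label{overlap}
\text{tubes of different times have boundedly many common vertices.}\tag{$*$}
\end{equation}

A \emph{pair} $(P,Q)$ consists of a connected subgraph $P\subseteq Y$ and a subgraph $Q\subseteq P$ containing every vertex of $P$ incident with an edge outside $P$. Given a set of cochains, the pair is \emph{inert} if each of them that is supported on edges of $P\setminus Q$ vanishes on all closed paths of $P$.

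{\bf Definition 2.3.} Let $f$ be an increasing function. A pair $(P,Q)$ with $|Q|=m$ is \emph{$(D,f)$-simple} if $P$ is covered by at most $f(m)$ corridors with constant $D$ and a subgraph with at most $f(m)$ vertices, and moreover:
\begin{itemize}
\item if $Q$ is empty, then $P$ has no edges;
\item if $Q$ is connected, then $|P|\le f(m)$;
\item if $Q$ has two components, then either $|P|\le f(m)$, or $P$ consists of two connected subgraphs with at most $f(m)$ vertices, one containing each component, joined by one corridor.
\end{itemize}

{\bf Definition 2.4.} The class $\mathfrak X$ consists of those $G$ for which there are a constant $D$, a function $f$ and a family $\T$ of towers, containing the tower $Y_0$ and closed under initial segments, with the following properties.

(X1) Every $Y_i$ is $D$-undistorted, and $S(Y_{i+1})$ is malnormal in $\ker\chi_i$.

(X2) Every tower in $\T$ has a set of \emph{sites}. These are integer cochains on its last graph $Y$ which define classes, with absolute values and diameter of support at most $D$. A class is \emph{admissible} if, on the closed paths of each ball of radius $D$, it is zero or a multiple of a site.

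(X3) For each admissible class there is a monotone operator $\cl$ on the finite subgraphs of $\widehat Y$ such that $P\subseteq\cl P$, $|\cl P|\le D|P|$, and each component of $\cl P$ prolongs the tower within $\T$.

(X4) Deleting the interior of a non-separating arc of length at least $D$ prolongs the tower within $\T$.

(X5) Every tower can be prolonged within $\T$, by passing to subgraphs without changing $S(Y)$, to a \emph{reduced} tower. This is one in which every pair that is inert for the sites is $(D,f)$-simple.

{\bf Lemma 2.5.} {\sl $F\in\mathfrak X$.}

{\bf Proof.} Take all towers, let the sites be the cochains dual to single edges, and put $\cl P=P$. Connected subgraphs give free factors, so (X1)--(X4) hold. For (X5), prune the vertices of degree one. If $(P,Q)$ is inert, every edge of $P\setminus Q$ separates $P$. Contracting the components of $Q$ therefore gives a tree whose leaves all come from $Q$. The lemma is proved.

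{\bf Lemma 2.6.} {\sl Every $G\in\mathfrak X$ is locally indicable.}

{\bf Proof.} Suppose that $1\ne U\le G$ is finitely generated and does not map onto $\Z$. Let $Y$ end a tower in $\T$ whose lift to the Cayley graph is $U$-invariant, so that $U\le S(Y)$. The rose is an example. This lift is uniformly quasiconvex and invariant under a fixed element of infinite order, so it passes within a bounded distance of $1$. Hence the generators of $U$ are represented by closed paths of bounded length at one vertex. The bounds do not depend on the tower.

By (X5) we may assume that the tower is reduced. Since $Y$ has an edge, $(Y,\emptyset)$ is not inert, so some site defines a non-zero admissible class. This class vanishes on $U$. Apply (X3) to the lifts of the paths representing $U$. We get a longer tower ending in $Y^*$, where $U\le S(Y^*)<S(Y)$ and $S(Y^*)$ is generated by elements of bounded length. There are only finitely many such subgroups, but the step can be repeated indefinitely. This contradiction proves the lemma.

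\section{Proofs of Theorems A and B}

{\bf Proof of Theorem B.} By Lemmas 2.5 and 2.6, only the existence of $\overline G$ remains. Let $\T,D,f$ be the data for $G$. Its sites are called \emph{old}. Let $A$ be the normal closure of $z$ in $\langle x,y,z\rangle$. If $[x,y]\in A$, take $\overline G=G$. Otherwise $x,y,x^{-1}y\notin A$. Also $A$ is not cyclic, since a non-trivial cyclic subgroup of $G$ has cyclic normalizer.

Let $H=\langle x_1,x_2,x_3\rangle$ be given by Lemma 2.1. It suffices to find a word $r$ as in Lemma 2.2, congruent to $[x_1,x_2]$ modulo the normal closure of $x_3$ in $H$, for which $\overline G=G/\langle\!\langle r\rangle\!\rangle\in\mathfrak X$.

The parameters are chosen in the order
$$\delta,\ \delta',\ N,\ h,\ R,\ \Lambda,\ J,\ \kappa,\ \gamma,\ \mu,\ \ell,\ \overline D .$$
Here $J$ is a subgroup, $\gamma$ and $\mu$ are small, and the other numbers are large in terms of the earlier data. Put $w=\kappa\ell$. No bound below depends on the tower.

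\medskip
{\sl The relator.} Let $u_1=[x_1,x_2]$, $u_2=[x_1,x_3]$, $u_3=[x_2,x_3]$, $E=\langle u_1,u_2,u_3\rangle$ and
$$\beta_i=u_2^{\,i}\,u_1^Nu_2^Nu_3^Nu_1^{-N}\,u_3^{\,3-i}\qquad(i=1,2).$$
For $s=1,\dots,120$ let $g=g_s$ run cyclically through the six letters $x_i^{\pm1}$, and put
$$A_s=(\beta g)^w\beta\cdot g^{\Lambda}v_sg^{-\Lambda}\cdot\beta(g^{-1}\beta)^w,\qquad r=u_1A_1\cdots A_{120}.$$
Each occurrence of $\beta$ stands separately for $\beta_1$ or $\beta_2$. Each $v_s\in E'$ is a long cyclically reduced word in $\beta_1,\beta_2$. These choices are made in Claim (5).

Both $\beta_i$ lie in the normal closure of $x_3$. Hence $r$ satisfies the required congruence, and $r\in H'$. The cancellation between adjacent factors is bounded by an absolute constant. So the powers of $r$ are quasi-geodesic with constants depending only on $H$. We measure subwords of $r$ by their reduced length.

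Choose $\delta$ so that every closed path labelled $r$ in $\Sigma(Y)$ lies within $\delta$ of $Y$. We also require that a subpath of $r$ whose ends are $\varepsilon$-close to $Y$ lies within $\delta$ of $Y$, apart from end portions of length $O(\varepsilon)$. The \emph{shadow} of a path within $\delta$ of $Y$ is the subgraph of $Y$ spanned by the vertices within $\delta'$ of it. It contains a path following the given one, closed if the given one is closed. When we locate a path in $Y$, we mean its shadow. Let $N$ exceed the number of elements of $G$ of length at most $\delta$.

\medskip
(1) {\sl Let $Y^*\subseteq\widehat Y$ be a step of a tower in $\T$, and let a coset $q^*$ of $\Sigma(Y^*)$ lie over a coset $q$ of $\Sigma(\widehat Y)$. If $u$ is closed at $q$ and the cosets $q^*u^j$, $0\le j\le N$, are within $\delta$ of $Y^*$, then $u$ is closed at $q^*$. If $E$ is closed at $q$ and some $\beta_i^{\pm1}$ is read from $q^*$ within $\delta$ of $Y^*$, then $E$ is closed at $q^*$.}

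Since $Y^*$ embeds in $\Sigma(\widehat Y)$, at most $N$ cosets over $q$ are within $\delta$ of $Y^*$. So a positive power of $u$ is closed at $q^*$, and malnormality gives the first assertion. For the second, apply the first to $u_1,u_2,u_3$ along the central part of $\beta_i$.

\medskip
{\sl Cells and regular towers.} A \emph{cell} is a closed path labelled $r$ in $\Sigma(Y)$. Its initial coset $p$ is its \emph{centre}, and its subpaths labelled $v_s$ are its \emph{tips}. For each $i$ the cosets $px_i^j$, $|j|\le w+\Lambda$, form a \emph{bar}. The part $|j|\le w$ is the \emph{middle} of the bar, and the two remaining parts are its \emph{spurs}. The bar and its middle are \emph{open} if $x_i$ is not closed at $p$.

A tip is \emph{fresh} if $E$ is closed at its initial coset, and \emph{stale} otherwise. It is \emph{null} if every class vanishes on it. Fresh tips are null.

A tower in $\T$ is \emph{regular} if all tips of all cells are closed and each $\chi_i$ satisfies the following conditions.

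(a) There are old sites, the \emph{sources} of $\chi_i$, which are more than $\Lambda$ from one another and more than $R$ from all open middles. On closed paths in the $\Lambda$-neighbourhood of a source, $\chi_i$ is a non-zero multiple of that source. It vanishes on closed paths in every ball of radius $h$ that meets no source.

(b) $\chi_i$ vanishes on the closed paths of every collar.

(c) $\chi_i$ vanishes on every tip.

This definition is recursive: the collars of $Y_i$ are defined after Claim (2) in terms of $\chi_0,\dots,\chi_{i-1}$. All towers below are regular.

\medskip
(2) {\sl The subgroup $E$ is closed at every coset of every middle. For an open bar in the letter $x_i$ there is a time $\tau$ such that $H$ is closed at the image of its centre in $\Sigma(Y_\tau)$ and $\chi_\tau(x_i)\ne0$ there. Stale tips occur only at the ends of open bars, and the bars whose middles contain a given coset carry at most $120\Lambda$ stale tips. The same holds in the cover $\widehat Y$ defined by a class satisfying} (a)--(c).

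We use induction along the tower. At the rose $H$ is closed. If $H$ is closed at the centre of a cell, then $E\le H'$ is closed along all its bars in the next cover. If the cell already has an open bar, then (a) shows that the next class vanishes on the loops of $E$ along the middles, and on each letter $x_i$ that is closed at the centre. So these loops lift. They remain closed on passing to a subgraph, by Claim (1) applied successively along $r$. This proves the first two assertions and shows that a bar which is not open has fresh tips.

Now fix a coset $q$ and a letter $g=x_i^{\pm1}$. Among the bars in this letter whose middles contain $q$, take the one with centre $qg^j$ and $j$ largest. Every such bar with centre $qg^{j'}$, $j'\le j-\Lambda$, has its $g$-end in the middle of that bar. So its tips at this end are fresh. There are six letters, and each end carries $20$ tips.

\medskip
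{\sl Walls.} Let $\sigma$ be a source of $\chi_\tau$. On each component of the preimage in $\widehat Y_\tau$ of its $\Lambda$-neighbourhood, fix a primitive of $\sigma$. We call this function and its pullbacks to later graphs the \emph{height}.

By (a) and Claim (2), an open bar projects to within $2h$ of a source. Along the bar the height is linear, with non-zero integer slope, up to an error much smaller than $h$. In particular, its cosets are distinct.

For a height function and a level $n\in10Dh\Z$, consider the edges of $Y$ along which the height crosses $n+\frac12$. A \emph{collar} is a component of the $2h$-neighbourhood of these edges in which one of them belongs to the shadow of an open middle with this source. The \emph{wall} of the collar is the cochain which counts, with sign, the crossings of $n+\frac12$ inside the collar.

\medskip
(3) {\sl Collars are pairwise disjoint and have diameter less than $R/10$. Every coset of an open middle is within $R$ of a collar of that middle. Each wall defines a class which vanishes on closed paths in any collar and in any ball of radius $h$.}

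In $\widehat Y_\tau$ the number of edges crossing one level is bounded in terms of $D$. This bounds the diameter. By (b), each later collar embeds in the collar to which it projects.

Collars of the same time are disjoint by the spacing of the levels and of the sources. A collar of a later time $\tau'$ projects to within $3h$ of a source of $\chi_{\tau'}$. By (a) this source is far from all earlier collars. The second assertion follows from the linearity of the height.

A wall is a coboundary on its own collar, and this collar contains every ball of radius $h$ that meets the wall. Closed paths that are trivial in $G$ are generated by closed paths in such balls. So the wall defines a class.

\medskip
Suppose that some walls have their collars in a connected subgraph $P$ and vanish on the closed paths of $P$. Each is then the coboundary of a two-valued function on $P$, and so divides $P$ into two sides. These divisions are nested, because collars are connected and disjoint. They cut $P$ into connected \emph{chambers} arranged in a tree. We include in a chamber the collars that bound it. For a pair $(P,Q)$, a chamber is \emph{ordinary} if it misses $Q$ and has at most two walls.

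A \emph{presite} is a wall, or an old site at distance greater than $R$ from all open middles.

\medskip
(4) {\sl There are $D_1$ and $f_1$, independent of $J$, $\ell$ and $w$, such that every pair which is inert for the presites is $(D_1,f_1)$-simple. One side of a wall, with its collar as $Q$, is never such a pair.}

Cut $P$ along all walls whose collars lie in $P$ and miss $Q$. For a chamber $P_0$, let $Q_0$ be the $10R$-neighbourhood in $P_0$ of its collars and of $Q\cap P_0$. By Claim (3), the old sites in $P_0\setminus Q_0$ are presites. In applications the tower will be reduced for $G$, and \emph{we assume this in the present claim}. Thus $(P_0,Q_0)$ is $(D,f)$-simple. For ordinary chambers the resulting bounds do not depend on $\Lambda$.

An ordinary chamber with one wall therefore has size bounded independently of $\Lambda$. But a bar crossing the wall continues into the chamber through at least $\Lambda/2$ distinct cosets. This is impossible, and the last assertion of the claim follows. It also follows that every leaf of the tree meets $Q$. So the number of non-ordinary chambers, and the number of their walls, are bounded in terms of $|Q|$.

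It remains to examine a string $U$ of ordinary chambers with two walls. We may assume that its length exceeds $\Lambda$, and we show that it is a tube. In this argument $C$ denotes constants independent of $\Lambda$.

The string is uniformly quasi-isometric to an interval. The height along an open bar is linear, and it is defined and Lipschitz on the $\Lambda/2$-neighbourhood of the bar. Hence a bar crossing a wall of $U$ runs along $U$ at linear speed. It covers a length at least $\Lambda/C$ on each side, unless it reaches an end of $U$. The stretch that it follows is a tube with constant $C$.

A bar cannot end deep inside an arc, since three long quasi-geodesics diverge at its end: the spur and the two ends of a tip. So if a chamber of $U$ contains a long arc, the bars from both walls run through that arc. Consequently $U$ is covered by a chain of tubes with constant $C$, namely these stretches and the long tubes inside chambers, with consecutive overlaps of length at least $\Lambda/C$.

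By \eqref{overlap} all these tubes have the same time $\tau$. Since sources are more than $\Lambda$ apart, they all project into the $C$-neighbourhood of one source. On each of them the function $\eta$ agrees with the height, up to an additive constant, a bounded error and a factor bounded above and below in absolute value. The overlaps are long, so the height is a quasi-isometric embedding on all of $U$. Thus $U$ is a tube.

This gives the required covering of $P$. If $Q$ is empty or connected, there is only one chamber, and we are done. If $Q$ has two components, the tree is a path, and we may assume that it has an edge. An end chamber is either bounded or contains a long corridor leading from a component of $Q$ towards its wall. Cut this corridor by a cross-section near $Q$. The part beyond the cross-section is simple with bounds independent of $|Q|$ and $\Lambda$, so it can be added to $U$ in the argument above. This proves the claim.

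\medskip
Let $m_1$ bound the size of a collar and of a cross-section of a corridor with constant $D_1$. By Claim (2) there is a number $K$ which bounds the number of stale tips whose middles come within $2R$ of a given set of $2m_1$ vertices. Let $m_2$ bound the size of the union of such a set with the $20\Lambda$-neighbourhoods of $2K$ presites. Put $m_0=m_2f_1(m_2)$. None of these numbers depends on $J$, $\ell$ or $w$.

\medskip
(5) {\sl There is $\theta>0$ such that, for fixed $\kappa,\mu$ and all large $\ell$, the word $r$ can be chosen as follows. It satisfies the hypothesis of Lemma 2.2, and $|v_s|=O(\ell)$. A tip covered by $m_0$ corridors with constant $D_1$ and a subgraph with $m_0$ vertices is either null or traverses an arc of length at least $\theta\ell$.}

Choose long words $j_1,j_2$ in $\beta_1,\beta_2$ which lie in the derived subgroup of every subgroup of $H$ of index at most $ND_1$, with $j_i$ beginning and ending in $\beta_i$. Every non-trivial normal subgroup of $\langle\beta_1,\beta_2\rangle$ contains words of this form. Put $J=\langle j_1,j_2\rangle$. Each $v_s$ will be a cyclically reduced word in $j_1,j_2$.

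Consider a tip covered as in the claim. Let $\Delta$ be the graph, labelled by $j_1,j_2$, that it traces on the cosets. Suppose that a letter $j_i^{\pm1}$ is read inside a tube of time $\tau$. In $\Sigma(Y_\tau)$ it visits at most $ND_1$ cosets. The graph labelled by $x_1,x_2,x_3$ that it traces there extends to a covering of the rose of $H$ with the same vertices. By the choice of $j_i$, the path is closed and homologically trivial in this graph. So it is closed in $\Sigma(\widehat Y_\tau)$.

The tube maps to $\widehat Y_\tau$ with bounded fibres. Hence any succession of such letters stays in a set of bounded diameter. It follows that all but at most $m$ vertices of $\Delta$ lie deep inside arcs, where $m$ depends only on $J$ and the earlier data. A vertex deep inside an arc has degree two in $\Delta$, since three long quasi-geodesics cannot diverge there.

Let $J_m$ be the intersection of the derived subgroups of all subgroups of $J$ of index at most $m$. Fix $c\in J_m$ beginning and ending in $j_2$. Put
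$$v_s=v_s'\,c\,(v_s'')^{-1}c,$$
where $v_s',v_s''$ are independent uniformly random reduced words of length $\ell$ in $j_1,j_2$ which begin and end in $j_1$. Choose the occurrences of $\beta$ independently and uniformly as well.

The group $J/J_m$ is virtually abelian, so it has polynomial growth. Hence the probability that $v_s'J_m=v_s''J_m$ for all $s$ is at least the inverse of a polynomial in $\ell$. On the other hand, a repeated subword of length $\mu'|r|$ determines a positive proportion of the random choices from the others. So its probability is exponentially small.

Let $\Delta_0$ be a connected folded graph labelled by $j_1,j_2$, with no vertex of degree one and at most $m$ vertices of degree greater than two. Suppose that it is not a covering. From any directed edge, some reduced path of length at most $4m+1$ reaches a vertex with a missing label. So the probability that $v_s'$ can be read from a given vertex decays exponentially in $\ell$, at a rate depending only on $m$. The number of such based graphs with at most $\alpha\ell$ edges is at most a polynomial times $4^{\alpha\ell}$. Choose $\alpha=\alpha(m)>0$ so small that the union of these events has exponentially small probability.

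For large $\ell$ we can therefore arrange that all $v_s$ lie in $J_m$, that $r$ has no long repeated subword, and that no $v_s$ can be read in one of these small graphs. If $\Delta$ is a covering, it has at most $m$ vertices, and the tip is null. Otherwise $\Delta$ has more than $\alpha\ell$ edges. Then one of the at most $m_0$ arcs that the tip enters deeply has length at least $\theta\ell$, where $\theta$ does not depend on $\kappa,\mu,\ell$. The tip traverses this arc because it is quasi-geodesic. This proves the claim.

\medskip
Choose $\gamma$ so that $\gamma|r|$ is much smaller than both $\theta\ell$ and $w$. This is possible since $|r|=O(\ell)$.

\medskip
(6) {\sl Let $\mathcal M$ be a finite set of stale tips. At most half of its members belong to a bar such that every collar of its middle meets a member of $\mathcal M$ or the spur of one.}

By Claim (3), the middles of such bars lie in a set of at most $C\ell|\mathcal M|$ cosets, where $C$ does not depend on $\kappa$ or $\ell$. Each has more than $w$ cosets. By Claim (2) these bars carry at most $120\Lambda C\ell|\mathcal M|/w$ stale tips. This is at most $|\mathcal M|/2$ for large $\kappa$.

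\medskip
{\sl The data for $\overline G$.} Write $\overline S(Y)$ for the image of $S(Y)$ in $\overline G$. Call $Y$ \emph{saturated} if every path in $\Sigma(Y)$ which lies within $\delta$ of $Y$ and reads a subword of the cyclic word $r$ of length at least $(1-\gamma)|r|$ is part of a cell with closed tips.

Let $\overline\T$ consist of the regular towers in which every $Y_i$ is saturated, every $\chi_i$ factors through $\overline S(Y_i)$, and $\overline S(Y_{i+1})$ is malnormal in $\overline S(\widehat Y_i)$.

A \emph{new site} is an integer combination of at most $2K+1$ presites, pairwise more than $10\Lambda$ apart, which vanishes on all tips and has absolute values and diameter of support at most $\overline D$. We verify (X1)--(X5) for these data.

\medskip
(7) {\sl Let $Y$ end a tower in $\T$ and be saturated. Then $Y$ is $\overline D$-undistorted over $\overline G$, and the kernel of $S(Y)\to\overline S(Y)$ is generated by the cells. Hence} (X1) {\sl holds.}

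Let $p$ be a path in $Y$, and let $q$ be a shortest word equal to its label in $\overline G$. We use induction on $|q|$, and then on the least number of $r$-faces in a diagram with sections $p,q$. By (X1) for $G$ we may assume that $p$ is uniformly quasi-geodesic in $G$. The case without $r$-faces is then clear. Otherwise take the face given by Lemma 2.2.

Suppose that its arc contiguous to $p$ has length at least $(1-\gamma/2)|r|$. By saturation the face is a cell of $Y$. Multiplying $p$ by this cell lowers the number of faces.

In the remaining case, its arc contiguous to $q$ has length greater than $(\gamma/2-23\mu)|r|$. The corresponding subpath $q_0$ of $q$ is longer than $23\mu|r|+4\varepsilon$, by the choice of $\mu$ and $\ell$. Since $q$ is shortest in $\overline G$, the face must also be contiguous to a subpath $p_0$ of $p=p_1p_0p_2$. Here $|p_0|=O(|r|)$. The lengths of $p_1$ and $p_2$ in $\overline G$ have sum at most
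$$|q|-|q_0|+23\mu|r|+4\varepsilon<|q|.$$
Induction applied to $p_1$ and $p_2$ gives the linear bound. If $q$ is empty, only multiplication by cells can occur, and this gives the assertion about the kernel.

\medskip
(8) {\sl Condition} (X2) {\sl holds. A class which is admissible for the new sites is admissible for the old sites and satisfies} (a)--(c).

If $H$ is closed at the centre of a cell, then every class vanishes on the cell, since $r\in H'$. By Claim (2), any other cell is a product of conjugates of tips and of closed paths in balls of radius $h$ around open middles. Presites vanish on the latter paths. So new sites vanish on cells, and by Claim (7) they define classes over $\overline G$.

On a ball of radius $h$ a new site is a coboundary or a multiple of one old site. This gives admissibility for the old sites. Conditions (b) and (c) hold for new sites and can be checked in balls of radius $\overline D$.

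For (a), let the class be non-zero on a ball of radius $h$. This ball meets an old site, more than $R$ from the open middles, of which the class is a non-zero multiple on a $5\Lambda$-neighbourhood. Take as sources a maximal family of such sites that are pairwise more than $\Lambda$ apart.

\medskip
(9) {\sl Condition} (X3) {\sl holds.}

Let $\widehat Y$ be defined by an admissible class. It is saturated, because the class vanishes on cells and tips. For a finite subgraph $Z\subseteq\widehat Y$, let $\Phi(Z)$ be the union of the shadows of the stale tips of those cells which lie within $\delta$ of $Z$, apart from portions of total length at most $\gamma|r|$.

An open middle of such a cell has at least $w$ cosets within $\delta$ of $Z$. By Claim (2), at most $120\Lambda N|Z|/w$ tips contribute to $\Phi(Z)$. Each has size $O(\ell)$. So $|\Phi(Z)|\le|Z|/(2D)$ for large $\kappa$. Put
$$P_0=P,\qquad P_{i+1}=P\cup\Phi(\cl P_i).$$
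This sequence increases, and $|P_i|\le2|P|$. Let $P_\infty$ be its final value and $Z=\cl P_\infty$. The operator $P\mapsto Z$ is monotone, $|Z|\le2D|P|$, and $\Phi(Z)\subseteq Z$. Let $Y^*$ be a component of $Z$. It prolongs the tower within $\T$. We first prove the following.

($\dagger$) {\sl Let a cell of $\widehat Y$ lie within $\delta$ of $Y^*$, apart from portions of total length at most $\gamma|r|$. Suppose that a subpath of length $|r|/5$ lifts to a path in $\Sigma(Y^*)$ within $\delta$ of $Y^*$. Then this lift is part of a cell of $Y^*$ with closed tips.}

The words $A_s$ have nearly equal lengths, so the subpath contains six consecutive ones. By Claim (1), $E$ is closed along their lifted middles and at their fresh ends. Their stale tips lift to closed paths because their shadows lie in $Z$. So the six words start and end at one coset and visit all cosets of its three bars. Every other $A_s$ uses the same bars, and its loops and its tip are closed for the same reasons. Since $u_1\in E$, ($\dagger$) follows.

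By ($\dagger$) and the saturation of $\widehat Y$, the graph $Y^*$ is saturated. It remains to prove malnormality.

Suppose that two non-trivial elements of $\overline S(Y^*)$ are conjugate by an element of $\overline S(\widehat Y)\setminus\overline S(Y^*)$. By Claim (7) there is an annular diagram expressing this which maps to $\Sigma(\widehat Y)$. Thus all its $r$-faces are cells. Among all such counterexamples take one with fewest $r$-faces. It is reduced, since cancelling an opposite pair of faces leaves a diagram of the same kind. We may take its contours to be uniformly quasi-geodesic closed paths in $Y^*$.

By (X1) for $G$, the diagram has an $r$-face. Lemma 2.2 gives a face which is contiguous to the contours along at most four arcs, of total length greater than $(1-23\mu)|r|$. Apply ($\dagger$) to the longest arc. It shows that the face, joined to the corresponding contour, represents an element of $S(Y^*)$. Pushing that contour across the face gives a counterexample with fewer faces. This contradiction proves the claim.

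\medskip
(10) {\sl Condition} (X4) {\sl holds. Every tower in $\overline\T$ can be prolonged, by passing to subgraphs without changing $\overline S(Y)$, to one which is reduced for $G$ and in which no cell traverses an arc of length at least $\theta\ell$.}

Delete the interior of a non-separating arc of length at least $\theta\ell$, obtaining $Y^*$. Then $S(Y)=S(Y^*)*\Z$. A cell which traverses the arc has a portion longer than $\gamma|r|$ at distance greater than $\delta$ from $Y^*$. Any other cell is a cell of $Y^*$ with closed tips. Hence $Y^*$ is saturated. If the arc has length at least $\overline D$, no cell traverses it. Then $\overline S(Y)=\overline S(Y^*)*\Z$ by Claim (7), and (X4) follows.

Now let a cell traverse an arc of length at least $\theta\ell$. Two traversals by cells give subwords of $r^{\pm1}$ which fellow-travel along the arc. By the malnormality of $H$ they share a subword of length linear in $\ell$. We may take $\mu'$ as small as we wish, so they are the same traversal of the same cell. Thus the arc is traversed exactly once and is non-separating. The cell eliminates the free generator, so $\overline S(Y^*)=\overline S(Y)$.

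The steps given by (X5) for $G$ do not change $S(Y)$, and so they preserve saturation. Alternate them with these deletions. The number of edges decreases, so the process stops.

\medskip
Fix a tower as in Claim (10). We show that it is reduced for $\overline G$. Call a wall and its collar \emph{clean} if the collar meets no stale tip and no spur carrying one. A clean wall is a new site. A \emph{gate} is a clean collar, or a cross-section of a corridor with constant $D_1$ which meets no open bar and no stale tip.

\medskip
(11) {\sl Let $(P,Q)$ be inert for the new sites, where $Q$ consists of at most two gates and $P$ contains no other clean collar. Then all tips meeting $P$ are null. Hence the pair is inert for the presites.}

Let $\mathcal M$ be the set of stale tips meeting $P$. They lie in $P$, together with their spurs. At most $K$ of them have a middle which comes within $2R$ of $Q$. For the others, all collars of the middle lie in $P$ and are not clean. By Claim (6), $|\mathcal M|\le2K$.

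Take a maximal family of presites in $P\setminus Q$ which are pairwise more than $10\Lambda$ apart and linearly independent on the closed paths of $P$. Suppose that it has $2K+1$ members. Their vectors of values on $\mathcal M$ are dependent. Take a minimal dependent subfamily. Its supports are linked by tips, so their union has bounded diameter. By Cramer's rule it has a dependence with bounded integer coefficients. For large $\overline D$ this combination is a new site. It does not vanish on the closed paths of $P$, a contradiction.

So the family has at most $2K$ members. Delete their supports from $P$, and add their $20\Lambda$-neighbourhoods to $Q$. Every remaining presite is, on the closed paths of $P$, a linear combination of the deleted ones. It therefore vanishes on the remaining closed paths. By Claim (4), applied to each component, $P$ is covered by $m_0$ corridors and a subgraph with $m_0$ vertices. By Claims (5) and (10), every member of $\mathcal M$ is null.

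\medskip
(12) {\sl Condition} (X5) {\sl holds.}

Let $(P,Q)$ be inert for the new sites. In this step bounds may depend on $r$ and $|Q|$. Cut $P$ along all clean walls whose collars lie in $P$ and miss $Q$. By Claim (11), tips in ordinary chambers are null. By the last assertion of Claim (4), no ordinary chamber has exactly one wall. So there are boundedly many non-ordinary chambers, and they have boundedly many walls.

Consider the stale tips meeting one of these chambers. Call such a tip \emph{anchored} if its cell comes within $2R$ of $Q$ or of a bounding collar. There are boundedly many anchored tips. For any other tip, all collars of its middle lie in the chamber and are not clean. By Claim (6), the total number of tips is therefore bounded.

Moreover, each tip is within a bounded distance of an anchored one. To see this, start with the given tip and repeatedly add the stale tips which, or whose spurs, meet the collars of the middles already obtained. By Claim (6) this process must reach an anchored tip.

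Enlarge $Q$ by the parts in $P$ of these boundedly many tips. Every presite in the rest of $P$ vanishes on all tips, and so is a new site. Claim (4) now gives the covering required in Definition 2.3.

If $Q$ is empty, there is a single ordinary chamber. Then $P$ has no edges, by Claims (11) and (4). If $Q$ is non-empty and has at most two components, it suffices to show that every non-null tip meeting $P$ is within a bounded distance of $Q$. We can then apply Claim (4) to a bounded neighbourhood of $Q$ in $P$, which has no more components than $Q$.

If there is only one chamber, we have already shown this. Otherwise the tree is a path, and only its two end chambers need attention. In such a chamber the stale tips are near a component of $Q$ or near the one bounding wall. By Claim (4), either the chamber is bounded or these two places are joined by a long corridor.

A collar deep inside this corridor would be clean. So there is no collar there, and hence no open bar. A cross-section there is therefore a gate. Claim (11), applied between this gate and the wall, shows that the tips near the wall are null. This proves the claim.

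\medskip
By Claims (7)--(12) and Lemma 2.2, $\overline G\in\mathfrak X$ and $\Omega$ embeds in $\overline G$. The theorem is proved.

\medskip
{\bf Proof of Theorem A.} Enumerate all triples $(x,y,z)$ of elements of $F$. Put $G_0=F$. If the $n$-th triple has $z=1$ in $G_{n-1}$, put $G_n=G_{n-1}$. Otherwise obtain $G_n$ from Theorem B, with $\Omega=\{1,[a,b]\}$. Let $\Gamma$ be the direct limit. It is two-generator and non-abelian.

(1) {\sl $\Gamma$ is locally indicable.}

Let finitely many words generate a subgroup of $\Gamma$ with finite abelianization. This is witnessed by finitely many relations, which hold in some $G_n$. Since $G_n$ is locally indicable, the words are trivial in $G_n$ and hence in $\Gamma$.

(2) {\sl If $L\le\Gamma$ and $1\ne M\trianglelefteq L$, then $L'\le M$.}

Take $1\ne z\in M$ and $x,y\in L$. By construction, $[x,y]$ lies in the normal closure of $z$ in $\langle x,y,z\rangle$, and so in $M$.

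(3) {\sl If $L\le\Gamma$ is non-abelian, then $L''=L'$.}

By Claim (2) it suffices to show that $L''\ne1$. Suppose that $L''=1$. Take $x,y\in L$ with $z=[x,y]\ne1$. Then $[z,z^x]=[z,z^y]=1$, and these relations hold in some $G_n$. In a torsion-free hyperbolic group the centralizer of a non-trivial element is cyclic and malnormal. Hence $x$ and $y$ lie in the cyclic centralizer of $z$ in $G_n$, a contradiction.

Now let $L$ be non-abelian. Claims (2) and (3), applied to the normal subgroups of $L'$, give (i). If $L'\le K\le L$ and $1\ne M\trianglelefteq K$, then $M\ge K'\ge L''=L'$. Induction along a subnormal chain gives (ii). The theorem is proved.

\section{Some further properties}

1. A subgroup $A$ of $L$ is \emph{permutable} if $AB=BA$ for all $B\le L$. In $\Gamma$ this relation is transitive as well.

{\bf Theorem 4.1.} {\sl Let $L\le\Gamma$. Then every ascendant subgroup and every permutable subgroup of $L$ is normal in $L$. In particular, permutability is transitive in every subgroup of $\Gamma$.}

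{\bf Proof.} Let $(A_\alpha)$ be an ascending series from $A\ne1$ to $L$. We show by induction that $A_\alpha'\le A$. Limit steps are immediate. If $A_\alpha'\le A$, then Theorem A gives $A_{\alpha+1}'\le A_\alpha$, and so
$$A_{\alpha+1}'=A_{\alpha+1}''\le A_\alpha'\le A.$$
Thus $L'\le A$. Permutable subgroups are ascendant by Stonehewer's theorem \cite{Sto}. The theorem is proved.

2. The following consequence of the classical results explains why the construction had to preserve local indicability.

{\bf Proposition 4.2.} {\sl A torsion-free locally graded $\overline T$-group is locally indicable.}

{\bf Proof.} Let $L$ be a finitely generated subgroup with $L/L'$ finite. The soluble $T$-group $L/L''$ is finite or abelian \cite{Ro}, so it is finite. Hence $L''$ is finitely generated. All finite quotients of $L$ are metabelian, so $L''$ has no proper subgroup of finite index. Therefore $L''=1$. Then $L$ is finite, and so trivial. The proposition is proved.

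\end{document}
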